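\documentclass[aps,amsmath,amssymb]{revtex4-2}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Displacement distribution of an active Brownian particle with arbitrary rotational inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We go beyond the mean-squared displacement of a planar active Brownian particle with moment of inertia $I$ and study its full displacement distribution. All moments are obtained as convergent series for any $I$. We then prove that the intermediate scattering function equals that of a Brownian motion whose clock is the local time of the angular velocity at zero, up to an error of order $(k\Lambda)^2$. The bound is uniform in time and inertia, and the growth $\Lambda\propto I^{2/3}$ of the length in it is optimal. For large $I$, this gives an explicit non-Gaussian limit law and the asymptotics of every moment. The non-Gaussian parameter reaches a maximum proportional to $I^{1/6}$ at times when the mean-squared displacement is already linear.
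\end{abstract}

\maketitle

\section{Introduction}

Self-propelled particles move persistently, and their displacements are generally not Gaussian. The active Brownian particle (ABP) is the standard model of this behavior~\cite{Romanczuk}. When its rotation is overdamped, the entire displacement distribution is known through the intermediate scattering function (ISF), which has also been measured~\cite{Kurzthaler}. For vibrated granular particles and other macroscopic agents, however, the angular velocity relaxes slowly and the moment of inertia $I$ must be retained~\cite{Scholz,Lowen}.

Wang \emph{et al.}~\cite{Wang} recently truncated the Fourier-Hermite hierarchy of the Fokker-Planck equation and derived a mean-squared displacement (MSD) valid for small $I$. The exact MSD and diffusion coefficient follow from the orientational correlation function and are known for every $I$~\cite{Degond,Weber,Ghosh,Scholz,Lisin,Sprenger}. A Gaussian limit at long times and fixed $I$ has also been proved~\cite{Degond,Cattiaux}. Less is known about the distribution at finite times. Exact fourth moments are available for translational inertia with overdamped rotation~\cite{Patel}. For a related model with correlated Cauchy torques, N\"otel \emph{et al.}~\cite{Notel} observed that the displacements can stay non-Gaussian long after the MSD has become linear. To our knowledge, no controlled expression for the distribution has been given when the rotational inertia is large.

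In this work, we obtain such an expression. We first calculate all moments without truncation. Our main result, Eq.~(\ref{main}), then approximates the ISF by an explicit function, with an error bound that holds for all times, wave numbers, and moments of inertia. It shows that a particle with large $I$ advances only when its angular velocity is close to zero. We deduce the limit law, its moments, and the non-Gaussian parameter on all time scales, and we extend the limit law to particles that also have mass.

\section{Model}

We consider the two-dimensional model of Ref.~\cite{Wang},
\begin{equation}
\frac{\rmd\mathbf r}{\rmd t}=U[\cos\theta,\sin\theta]^{\rm T}+\boldsymbol\xi_{\mathbf r}\ ,\qquad
\frac{\rmd\theta}{\rmd t}=\omega\ ,\qquad
I\frac{\rmd\omega}{\rmd t}=-\gamma\omega+\xi_\theta\ .
\end{equation}
Here $U$ is the propulsion speed and $\gamma$ is the rotational friction coefficient. The noises are independent, white, and Gaussian, with strengths $2D_{\rm t}$ per component and $2D_{\rm r}\gamma^2$, respectively. Initially $\mathbf r=\mathbf 0$, the angle is uniform, and $\omega$ independently has its stationary Gaussian distribution of variance $L^2=\gamma D_{\rm r}/I$.

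We measure time in units of $\tau=I/\gamma$ and length in units of $U\tau$, and set $w=\omega/L$. The active part of the displacement is the complex number $Z_t=\int_0^t\rme^{\rmi\theta_u}\rmd u$, where
\begin{equation}
\rmd\theta=\beta w\,\rmd t\ ,\qquad \rmd w=-w\,\rmd t+\sqrt2\,\rmd W\ ,\qquad \beta=\sqrt{ID_{\rm r}/\gamma}\ ,
\end{equation}
and $W$ is a Wiener process. The stationary density of $w$ is $\rho(w)=\rme^{-w^2/2}/\sqrt{2\pi}$. Stationary averages are written $\ave{\cdots}$, and averages conditioned on $w_0=w$ are written $\ave{\cdots}_w$.

With $X_t=\operatorname{Re}Z_t$ and $k\ge0$, we define
\begin{equation}
m_n(t)=\ave{|Z_t|^{2n}}\ ,\qquad
F(k,t)=\ave{\rme^{\rmi kX_t}}=\sum_{n=0}^\infty\frac{(-k^2/4)^n}{(n!)^2}\,m_n(t)\ .
\label{defF}
\end{equation}
The series follows from isotropy and converges because $|Z_t|\le t$. Translational noise only multiplies the ISF by $\rme^{-D_{\rm t}k^2t}$, so it suffices to study $F$. Below, $c$ denotes positive constants that may change from line to line but do not depend on $\beta$, $k$, or $t$. A hat denotes the Laplace transform from $t$ to $s$.

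\section{Fokker-Planck equation}

We work with the adjoint of the Fokker-Planck operator for $(\theta,w)$,
\begin{equation}
\mathcal A=\partial_w^2-w\,\partial_w+\beta w\,\partial_\theta\ .
\end{equation}
On functions $\rme^{\rmi\alpha\theta}f(w)$ with integer $\alpha$, it generates the evolution $S_\alpha(u)f(w)=\ave{\rme^{\rmi\alpha(\theta_u-\theta_0)}f(w_u)}_w$.

Let $a=1-\rme^{-u}$. The increment $\theta_u-\theta_0$ is Gaussian, and its covariance with each of $w_0$ and $w_u$ is $\beta a$. Its variance is $2\beta^2\Psi$ without conditioning, $2\beta^2q$ given $w_0$, and $2\beta^2v$ given both $w_0$ and $w_u$, where
\begin{equation}
\Psi(u)=u-a\ ,\qquad q(a)=\Psi-\frac{a^2}{2}=\sum_{j\ge3}\frac{a^j}{j}\ ,\qquad v(u)=u-2\tanh\frac u2\ .
\end{equation}
The first variance gives the known orientational correlation and active diffusion coefficient,
\begin{equation}
C(u)=\rme^{-\beta^2\Psi(u)}\ ,\qquad D=\frac12\int_0^\infty C(u)\,\rmd u\ \ge\ \max\left(\frac1{2\beta^2},\frac{\sqrt{\pi/8}}{\beta}\right)\ ,
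\label{D}
\end{equation}
where we used $\Psi\le\min(u,u^2/2)$. The third variance gives
\begin{equation}
|S_\alpha(u)f|\le\rme^{-\alpha^2\beta^2v(u)}S_0(u)|f|\ .
\label{S}
\end{equation}
We therefore introduce $\lambda=\int_0^\infty\rme^{-\beta^2v}\rmd u\ge2D$. The substitution $y=\tanh(u/2)$ gives $\rmd u=\rmd v+2\,\rmd y$ and $v\ge2y^3/3$. Hence
\begin{equation}
\beta^{-2}\le\lambda\le\min(\beta^{-2}+2,\,3\Lambda)\ ,\qquad \Lambda=\beta^{-2}+\beta^{-2/3}\ .
\label{lambda}
\end{equation}
In physical units, the length $\Lambda$ is $(U/D_{\rm r})(1+\beta^{4/3})$.

Next, consider the modes $E_\alpha[f](t)=\ave{\rme^{\rmi kX_t+\rmi\alpha\theta_t}f(w_t)}$. We insert $\rme^{\rmi kX_t}=1+\rmi k\int_0^t\rme^{\rmi kX_u}\cos\theta_u\,\rmd u$ and use the Markov property. This yields the Fokker-Planck hierarchy in integral form,
\begin{equation}
E_\alpha[f](t)=\delta_{\alpha,0}\ave f+\frac{\rmi k}{2}\int_0^t\rmd u\,(E_{\alpha-1}+E_{\alpha+1})[S_\alpha(t-u)f](u)\ .
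\label{hierarchy}
\end{equation}
Instead of truncating it, we bound its modes. Put $\eta=k\lambda$. Starting from $|E_\alpha[f]|\le\ave{|f|}$ and applying Eqs.~(\ref{S}) and (\ref{hierarchy}) once or twice, we find for all $t$
\begin{subequations}
\label{modes}
\begin{align}
|E_\alpha[f]|&\le\eta\ave{|f|}&&(\alpha\ne0)\ ,\label{modeA}\\
|E_\alpha[f]|&\le\eta^2\ave{|f|}&&(|\alpha|\ge2)\ ,\label{modeB}\\
|E_0[f]|&\le k\eta\ave{|f|^2}^{1/2}&&(\ave f=0)\ .\label{modeC}
\end{align}
\end{subequations}
The last line uses Eq.~(\ref{modeA}) and the unit spectral gap of $S_0$.

We also need the function
\begin{equation}
g(w)=\int_0^\infty S_1(u)1\,\rmd u=\int_0^1\mu(a)\,\rme^{\rmi\beta wa}\,\rmd a\ ,\qquad \mu(a)=\frac{\rme^{-\beta^2q(a)}}{1-a}\ .
\label{g}
\end{equation}
It satisfies $|g|\le g(0)\le\lambda$ and $|g'|\le\beta\lambda$. Since $q'=a^2/(1-a)$, we have
\begin{equation}
g''-wg'+\rmi\beta wg=\int_0^1\partial_a\left(\rme^{-\beta^2q+\rmi\beta wa}\right)\rmd a=-1\ ,
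\label{Poisson}
\end{equation}
that is, $\mathcal A(\rme^{\rmi\theta}g)=-\rme^{\rmi\theta}$. By It\^o's formula,
\begin{equation}
Y_t=Z_t+\rme^{\rmi\theta_t}g(w_t)\qquad\text{obeys}\qquad\rmd Y=\sqrt2\,\rme^{\rmi\theta}g'(w)\,\rmd W\ .
\label{Y}
\end{equation}
Cattiaux \emph{et al.}~\cite{Cattiaux} used this martingale decomposition for the long-time limit. Physically, $Y$ is the guiding center of the particle's nearly circular orbit, and it has the local diffusivity
\begin{equation}
\cD(w)=\tfrac12|g'(w)|^2\ ,\qquad\ave{\cD}=D\ .
\end{equation}
The mean value follows by averaging Eq.~(\ref{Poisson}) against $\bar g$ and taking the real part. The function $\cD$ is even, smooth, and bounded together with its derivatives.

For large inertia, $\cD$ is concentrated near $w=0$. To quantify this, let $\beta\ge2$. From $\ln\mu=a+a^2/2-(\beta^2-1)q$, $q\ge a^3/3$, and $(a\mu)'=\mu(1-\beta^2a^3)/(1-a)$, we obtain
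\begin{equation}
\mu\le\rme^{3a/2-\beta^2a^3/4}\le\rme^{2/\beta-\beta^2a^3/8}\ ,\qquad
|(a\mu)'|\le\rme^3(1+\beta^2a^3)\,\rme^{-\beta^2a^3/6}\ .
\label{mu}
\end{equation}
Thus $\sup|g'|\le c\beta^{-1/3}$, and $D=\frac12\int_0^1\mu\,\rme^{-\beta^2a^2/2}\rmd a\le\rme^{2/\beta}\sqrt{\pi/8}/\beta$. Plancherel's identity gives
\begin{equation}
\int|g'|^2\rmd w=2\pi\beta\int_0^1(a\mu)^2\rmd a\le\frac c\beta\ ,\qquad
\int w^2|g'|^2\rmd w=\frac{2\pi}{\beta}\int_0^1[(a\mu)']^2\rmd a\le c\beta^{-5/3}\ .
\label{Planch}
\end{equation}
The Cauchy-Schwarz inequality, applied with the weight $\beta^{-2/3}+w^2$ in the second case, then yields
\begin{equation}
\int|w|\,\cD\,\rmd w\le c\beta^{-4/3}\ ,\qquad\int|g'|\,\rmd w\le c\beta^{-2/3}\ .
\label{narrow}
\end{equation}

\section{Displacement distribution}

\subsection{Moments at arbitrary inertia}

We write $|Z_t|^{2n}$ as a $2n$-fold time integral, order the times, and perform the usual Gaussian average over the angles. The result is
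\begin{equation}
m_n(t)=(n!)^2\sum_{\sigma}\int_{0<t_1<\dots<t_{2n}<t}\rmd^{2n}t\,\exp\Big[\beta^2\sum_{i<j}\sigma_i\sigma_j\Psi(t_j-t_i)\Big]\ ,
\label{moments}
\end{equation}
where $\sigma$ runs over all sequences of signs $\sigma_j=\pm1$ with zero sum. Let $\alpha_l=\sigma_1+\dots+\sigma_l$. Then $\sum_{i<j}\sigma_i\sigma_j=-n$ and $\sum_{i<j}\sigma_i\sigma_j(t_j-t_i)=-\sum_l\alpha_l^2(t_{l+1}-t_l)$. Expanding the remaining factors $\exp[\beta^2\sigma_i\sigma_j\rme^{-(t_j-t_i)}]$, we obtain
\begin{equation}
\hat m_n(s)=\frac{(n!)^2\rme^{n\beta^2}}{s^2}\sum_\sigma\sum_{\{N_{ij}\ge0\}}\ \prod_{i<j}\frac{(\beta^2\sigma_i\sigma_j)^{N_{ij}}}{N_{ij}!}\prod_{l=1}^{2n-1}\frac{1}{s+\beta^2\alpha_l^2+\sum_{i\le l<j}N_{ij}}\ .
\label{series}
\end{equation}
For $\operatorname{Re}s>0$, this series converges absolutely for every $\beta$.

For $n=1$, we recover the known MSD, $\hat m_1=2\hat C/s^2$. The approximation of Ref.~\cite{Wang} amounts to replacing $\hat C$ by $(s+1)/[s(s+1)+\beta^2]$, which gives the first lower bound in Eq.~(\ref{D}). Since $\Psi\ge\min(u,u^2)/3$, we have for $\beta\ge2$
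\begin{equation}
m_1(t)=4Dt-2\int_0^\infty\min(u,t)\,C(u)\,\rmd u=4Dt\left[1+\mathcal O\left(\frac1{\beta t}\right)\right]\ .
\label{MSD}
\end{equation}

For $n=2$, the sequences $(\alpha_1,\alpha_2,\alpha_3)$ are $(1,2,1)$, $(1,0,\pm1)$, and their negatives. We call the three time intervals $u$, $b$, and $u'$, and put $a'=1-\rme^{-u'}$. For $(1,2,1)$, the angle increments are positively correlated, so the integrand is at most $C(u)C(b)C(u')$. For $(1,0,\pm1)$, the integrand times $\rmd u\,\rmd u'$ is
\begin{equation}
\mu(a)\mu(a')\exp\left[-\tfrac12\beta^2\left(a^2+a'^2\pm2aa'\rme^{-b}\right)\right]\rmd a\,\rmd a'\ .
\end{equation}
The two signs together form a bivariate Gaussian weight. With $b=tz$ and $G(b)=(1-\rme^{-2b})^{-1/2}$, we arrive at
\begin{equation}
m_2(t)=\frac{8\pi t^2}{\beta^2}\int_0^1\rmd z\,G(tz)\,\mathrm E\left[\left(1-z-\frac{u+u'}{t}\right)_+\mu(a)\mu(a')\right]+\Delta\ ,\qquad0\le\Delta\le64D^3t\ .
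\label{m2}
\end{equation}
Here $\mathrm E$ averages over a centered Gaussian pair $(\zeta,\zeta')$ with variances $G(tz)^2/\beta^2$ and correlation coefficient $\rme^{-tz}$. We set $a=|\zeta|$ and $a'=|\zeta'|$, and the bracket is zero unless $a,a'<1$.

\subsection{Local-time representation}

The series in Eq.~(\ref{series}) does not reveal the shape of the distribution. For this purpose, we introduce the normalized local time of the angular velocity at zero,
\begin{equation}
\ell_t=\sqrt{2\pi}\int_0^t\delta(w_u)\,\rmd u\ ,\qquad\ave{\ell_t}=t\ .
\end{equation}
Its law does not depend on $\beta$. Let $\mathbf B$ be a standard planar Brownian motion independent of $w$. The process $\sqrt{2D}\,\mathbf B(\ell_t)$ has the ISF and moments
\begin{equation}
F_*(k,t)=\ave{\rme^{-Dk^2\ell_t}}\ ,\qquad m_n^*(t)=n!\,(4D)^n\ave{\ell_t^n}\ .
\end{equation}
This is a diffusing-diffusivity process~\cite{Chubynsky,Chechkin}. It also describes the backbone motion on a comb with confining teeth~\cite{Weiss,Singh}. Local-time limits of this kind are classical for functionals of Brownian motion~\cite{PSV}.

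The function $F_*$ follows from a standard renewal argument (see Ref.~\cite{Kishore} for the local time of this process). Let $f_0(t)=\langle\rme^{-Dk^2\ell_t}\rangle_{w=0}$. The mean of $\rmd\ell_u$ is $\rmd u$ in the stationary state and $G(u)\,\rmd u$ when $w_0=0$. Averaging the identity $\rme^{-Dk^2\ell_t}=1-Dk^2\int_0^t\rme^{-Dk^2(\ell_t-\ell_u)}\rmd\ell_u$ therefore gives
\begin{equation}
F_*(t)=1-Dk^2\int_0^tf_0(u)\,\rmd u\ ,\qquad f_0(t)=1-Dk^2\int_0^tG(t-u)f_0(u)\,\rmd u\ .
\label{renewal}
\end{equation}
Hence
\begin{equation}
\hat F_*(k,s)=\frac1s-\frac{Dk^2}{s^2[1+Dk^2\hat G(s)]}\ ,\qquad
\hat G(s)=\frac{\sqrt\pi\,\Gamma(s/2)}{2\,\Gamma((s+1)/2)}\ .
\label{Fstar}
\end{equation}
The Laplace transform of $\ave{\ell_t^n}$ is $n!\,\hat G^{n-1}/s^2$ for $n\ge1$.

Our main result is that there is a numerical constant $c$ such that
\begin{equation}
\boxed{\ |F(k,t)-F_*(k,t)|\le c\,(k\Lambda)^2\qquad\text{for all }\beta>0,\ k\ge0,\ t\ge0\ .\ }
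\label{main}
\end{equation}
For small $\beta$, this is equivalent to the ordinary diffusion approximation beyond the persistence length $U/D_{\rm r}$. For large $\beta$, the distribution at $t\sim1$ is probed by $k^2\sim1/D\sim\beta$. There $F_*$ differs from the Gaussian $\rme^{-Dk^2t}$ by an amount of order unity, whereas the error in Eq.~(\ref{main}) is of order $\beta^{-1/3}$.

\subsection{Proof of the error bound}

We first compare $F$ with the ISF of an auxiliary model. Let $V(w)\ge0$ be even, smooth, and bounded together with its derivatives, and define
\begin{equation}
\phi(t,w)=\ave{\rme^{-\int_0^tV(w_u)\rmd u}}_w\ ,\qquad F_V(t)=\ave{\phi}\ ,\qquad J(t)=\ave{V\phi}\ .
\end{equation}
The function $\phi$ is even in $w$, lies in $[0,1]$, and decreases with $t$. By the Feynman-Kac formula, it obeys $(\rho\phi')'=\rho V\phi-\rho|\partial_t\phi|$, where primes denote $\partial_w$. Thus $J=\ave{|\partial_t\phi|}=-\partial_tF_V$. Each of the two nonnegative terms in this equation has integral $J/2$ over $w>0$, and $\phi'(t,0)=0$. It follows that
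\begin{equation}
\rho(w)\,|\phi'(t,w)|\le\tfrac12J(t)\ ,\qquad\int_0^\infty J\,\rmd t\le1\ .
\label{flux}
\end{equation}
These two inequalities will make the estimate uniform in time.

Let $h=\operatorname{Re}(\rme^{\rmi\theta}g)$, so that $\operatorname{Re}Y=X+h$ and $h'^2=\cD+\frac12\operatorname{Re}(\rme^{2\rmi\theta}g'^2)$. We apply It\^o's formula to $\rme^{\rmi k(X_u+h_u)}\phi(t-u,w_u)$ and use Eq.~(\ref{Y}). This gives the exact identity
\begin{align}
\ave{\rme^{\rmi k(X_t+h_t)}}-\ave{\rme^{\rmi kh_0}\phi(t,w_0)}
=\int_0^t\rmd u\,\Big\langle\rme^{\rmi k(X_u+h_u)}\Big[(V-k^2\cD)\phi-\frac{k^2}{2}\operatorname{Re}(\rme^{2\rmi\theta}g'^2)\,\phi+2\rmi kh'\phi'\Big]\Big\rangle\ .
\label{Ito}
\end{align}
We estimate its terms by means of
\begin{equation}
|\rme^{\rmi kh}-1|\le\eta\ ,\qquad|\rme^{\rmi kh}-1-\rmi kh|\le k^2h^2/2\le\eta^2/2\ .
\end{equation}

On the left-hand side, the term $\rmi kh_t$ contributes at most $\eta^2$ by Eq.~(\ref{modeA}), and $\rmi kh_0$ averages to zero. Each of the two remainders is at most $k^2\ave{h^2}/2\le\eta^2/4$. The left-hand side therefore differs from $F-F_V$ by at most $3\eta^2/2$.

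The second term in the bracket contains only the harmonics $\alpha=\pm2$, and its product with $h$ contains only $\alpha=\pm1,\pm3$. By Eqs.~(\ref{modeA}) and (\ref{modeB}), the three parts of $\rme^{\rmi kh}$ contribute in total at most $(1+1+\frac12)\eta^2k^2\ave{\cD\phi}$.

The third term contains only $\alpha=\pm1$. By Eqs.~(\ref{modeA}) and (\ref{flux}), it contributes at most $4k\eta\ave{|g'\phi'|}\le2k\eta J\int|g'|\,\rmd w$.

\emph{Case $\beta\ge2$.} We choose $V=k^2\cD$. The first term in the bracket vanishes, and $k^2\ave{\cD\phi}=J$. Integrating over time and using Eqs.~(\ref{lambda}) and (\ref{narrow}), we obtain
\begin{equation}
|F-F_V|\le4\eta^2+2k\eta\int|g'|\,\rmd w\le c(k\Lambda)^2\ .
\label{step1}
\end{equation}

It remains to replace $V$ by a delta function. Let $\tilde V$ be a second admissible function with $\langle\tilde V\rangle=\ave V=Dk^2$, and let $\tilde\phi$ and $\tilde J$ be the associated quantities. Differentiating $\langle\phi(u)\tilde\phi(t-u)\rangle$ with respect to $u$ gives
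\begin{equation}
F_V(t)-F_{\tilde V}(t)=\int_0^t\rmd u\int\rmd w\,\rho\,(\tilde V-V)\,\phi(u,w)\,\tilde\phi(t-u,w)\ .
\end{equation}
Because the two means agree, we may subtract from $\phi\tilde\phi$ its value at $w=0$. By Eq.~(\ref{flux}), the difference is at most $[J(u)+\tilde J(t-u)]\,|w|/[2\rho(w)]$ in absolute value. Hence
\begin{equation}
|F_V-F_{\tilde V}|\le\int|w|\,(V+\tilde V)\,\rmd w\ .
\end{equation}
We now let the support of $\tilde V$ shrink to $w=0$. The occupation density of $w$ is continuous~\cite{Revuz}, so $F_{\tilde V}\to F_*$, while $\int|w|\tilde V\rmd w\to0$. Equation~(\ref{narrow}) then gives $|F_V-F_*|\le ck^2\beta^{-4/3}$. Together with Eq.~(\ref{step1}), this proves Eq.~(\ref{main}) for $\beta\ge2$.

\emph{Case $\beta<2$.} We choose the constant $V=Dk^2$. Then $\phi=F_V=\rme^{-Dk^2t}$, the third term in the bracket vanishes, and again $k^2\ave{\cD\phi}=J$. By Eqs.~(\ref{modeA}) and (\ref{modeC}), the first term contributes at most
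\begin{equation}
k^2\phi\,(k\eta\sup\cD+3\eta^2D)\le(\beta^4\lambda+3)\,\eta^2J\le39\,\eta^2J\ .
\end{equation}
Here we used $\cD\le\beta^2\lambda^2/2$ and Eqs.~(\ref{D}) and (\ref{lambda}). Thus $|F-\rme^{-Dk^2t}|\le43\eta^2$.

Moreover, $G\ge1$ and $\int_0^\infty(G-1)\,\rmd b=\ln2$. Equation~(\ref{renewal}) therefore shows that $F_*-f_0$ is nonnegative and has time integral at most $\ln2$. Since $\partial_tF_*=-Dk^2F_*+Dk^2(F_*-f_0)$, we obtain $0\le F_*-\rme^{-Dk^2t}\le Dk^2\ln2\le2\eta^2$. This completes the proof of Eq.~(\ref{main}).

\subsection{Asymptotic limits}

\emph{Limit law.} Since $\Lambda^2/D\to0$ as $\beta\to\infty$, Eq.~(\ref{main}) shows that $Z_t/\sqrt{2D}$ converges in law to $\mathbf B(\ell_t)$. Inverting the Fourier transform in Eq.~(\ref{Fstar}), we find the density of $\sqrt{2D}\,\mathbf B(\ell_t)$,
\begin{equation}
\hat P_*(\mathbf r,s)=\left(\frac1s-\frac1{s^2\hat G}\right)\delta(\mathbf r)+\frac{1}{2\pi Ds^2\hat G^2}\,K_0\!\left(\frac{|\mathbf r|}{\sqrt{D\hat G}}\right)\ ,
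\end{equation}
where $K_0$ is the modified Bessel function. The first term represents particles whose angular velocity has not yet changed sign. They circle and do not move on the diffusive scale. The representation $w_t=\rme^{-t}[w_0+\tilde W(\rme^{2t}-1)]$, with a Wiener process $\tilde W$, and the reflection principle give their fraction as
\begin{equation}
\operatorname{Prob}(\ell_t=0)=\frac2\pi\arcsin\rme^{-t}\ .
\end{equation}

\emph{All moments.} For every $n$, $\delta>0$, and $t_0>0$, we have
\begin{equation}
m_n(t)=n!\,(4D)^n\ave{\ell_t^n}\left[1+\mathcal O(\varepsilon^{1-\delta})\right]\ ,\qquad\varepsilon=\frac1{\beta^{1/3}t}\ ,
\label{allmoments}
\end{equation}
uniformly in $\beta\ge2$ and $t\ge t_0$. In the following derivation, constants may depend on $n$, $j$, and $t_0$.

The transition density of $w$ over a time $b$ is at most $G(b)/\sqrt{2\pi}$. Ordering the times and using Eq.~(\ref{Planch}), we find
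\begin{equation}
\Big\langle\Big(\int_0^t\cD(w_u)\,\rmd u\Big)^j\Big\rangle\le j!\left[\frac{t+\ln2}{\sqrt{2\pi}}\int\cD\,\rmd w\right]^j\le c(Dt)^j\ ,
\end{equation}
and likewise $\langle\ell_t^j\rangle\le ct^j$. The Burkholder-Davis-Gundy inequality~\cite{Revuz} bounds the $2j$th moment of a continuous martingale by a constant times the $j$th moment of its quadratic variation. Applied to Eq.~(\ref{Y}), together with $|g|^2\le\lambda^2\le cD$, it gives $m_j\le c(Dt)^j$. This already implies Eq.~(\ref{allmoments}) when $\varepsilon\ge1$.

For $\varepsilon<1$, regard $F-F_*$ as a function of $\kappa=k\sqrt{Dt}$. Each of its derivatives is uniformly bounded by the moment estimates, and the function itself is at most $c\varepsilon$ for $|\kappa|\le1$ by Eq.~(\ref{main}). For $j>2n$, its Taylor polynomial of degree $j-1$ is therefore at most $c\varepsilon$ on $|\kappa|\le\varepsilon^{1/j}$. All norms on polynomials of fixed degree are equivalent, so the coefficient of $\kappa^{2n}$ is at most $c\varepsilon^{1-2n/j}$. By Eq.~(\ref{defF}), this coefficient is proportional to $(m_n-m_n^*)/(Dt)^n$. Taking $j$ large and using $\ave{\ell_t^n}\ge t^n$ proves Eq.~(\ref{allmoments}).

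\emph{Optimality.} Set $t=1$. Equation~(\ref{D}) gives $m_2^*\ge(8\pi/\beta^2)\int_0^1(1-z)G(z)\,\rmd z$, while Eqs.~(\ref{mu}) and (\ref{m2}) give
\begin{equation}
m_2\le\frac{8\pi\rme^{4/\beta}}{\beta^2}\int_0^1(1-z)\,G(z)\,\mathrm E\left[\rme^{-\beta^2|\zeta|^3/8}\right]\rmd z+\mathcal O(\beta^{-3})\ .
\end{equation}
For $z\le\beta^{-2/3}$, the variance of $\beta^{2/3}\zeta$ is at least $1/2$, so the expectation is at most $1-c$. This interval carries a weight of order $\beta^{-1/3}$. Hence $m_2/m_2^*\le1-c\beta^{-1/3}$ for large $\beta$. If Eq.~(\ref{main}) held at large $\beta$ with $\Lambda^2$ replaced by $\beta^{-\nu}$ for some $\nu>4/3$, the preceding argument would give $m_2/m_2^*=1+o(\beta^{-1/3})$. The exponent of $\Lambda$ therefore cannot be improved.

\emph{Non-Gaussian parameter.} We finally determine $\chi=m_2/(2m_1^2)-1$ on all time scales. Let $\beta\to\infty$ and put $x=\beta^{2/3}t$. We use the elementary inequalities
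\begin{equation}
G(tz)\le\frac{G(t)}{\sqrt z}\quad(0<z\le1)\ ,\qquad G(b)\le1+\frac1{\sqrt{2b}}\ .
\label{G}
\end{equation}
The first of these and the bound on $\mu$ justify dominated convergence in Eq.~(\ref{m2}). When $x$ stays away from zero, Eq.~(\ref{MSD}) gives $2m_1^2\simeq4\pi t^2/\beta^2$, and $\Delta/m_1^2\to0$.

If $x\to\infty$, then $\beta^{2/3}\zeta$ and $\beta^{2/3}\zeta'$ tend to zero in probability for each $z>0$. The expectation in Eq.~(\ref{m2}) tends to $1-z$. Since $R(t)\ge G(t)$ for the function $R$ defined next, we obtain
\begin{equation}
\frac{1+\chi(t)}{R(t)}\to1\ ,\qquad R(t)=2\int_0^1(1-z)\,G(tz)\,\rmd z=\frac{\ave{\ell_t^2}}{t^2}\ .
\label{R}
\end{equation}
This function behaves as $4\sqrt2/(3\sqrt t)$ for $t\ll1$ and as $1+(2\ln2)/t$ for $t\gg1$.

If $x$ has a finite positive limit, then $\beta^{-1/3}G(tz)\to(2xz)^{-1/2}$. The variable $\beta^{2/3}\zeta$ becomes Gaussian with variance $1/(2xz)$. The variance of $\zeta-\zeta'$ is at most $2/\beta^2$, so $\beta^{2/3}(\zeta-\zeta')\to0$. Using $\mu(\beta^{-2/3}\xi)\to\rme^{-\xi^3/3}$, we find $\beta^{-1/3}\chi\to\Phi(x)$, where
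\begin{equation}
\Phi(x)=\sqrt{\frac8\pi}\int_0^1\rmd z\int_0^\infty\rmd\xi\left(1-z-\frac{2\xi}{x}\right)_+\rme^{-xz\xi^2-2\xi^3/3}\ .
\end{equation}
This function is positive and continuous. It behaves as $x/(3\sqrt{2\pi})$ for small $x$ and as $4\sqrt2/(3\sqrt x)$ for large $x$.

If $x\to0$, we use $m_2\le t^2m_1$ and $m_1\ge ct\min(t,1/\beta)$, which follows from $C(u)\ge\rme^{-\beta^2u^2/2}$. Then $0\le1+\chi\le c(1+\beta t)$, so $\beta^{-1/3}\chi\to0$. The same limit holds for $x\to\infty$ by Eqs.~(\ref{G}) and (\ref{R}). Every sequence of times has a subsequence in one of these three cases, and therefore
\begin{equation}
\lim_{\beta\to\infty}\ \sup_{t>0}\left|\beta^{-1/3}\chi(t)-\Phi(\beta^{2/3}t)\right|=0\ .
\label{peak}
\end{equation}

In particular, $\max_t\chi\simeq\beta^{1/3}\max_x\Phi\propto I^{1/6}$. In physical units, the maximum occurs at a time of order $\tau^{2/3}D_{\rm r}^{-1/3}$. This is much later than the time $1/L$ at which the MSD becomes linear, and much earlier than $\tau$. Translational noise leaves the fourth cumulant unchanged and multiplies $\chi$ by $[m_1/(m_1+4D_{\rm t}t)]^2$.

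\subsection{Trajectories and translational inertia}

The limit $\beta\to\infty$ also holds for entire trajectories. We use the following theorem of Jacod~\cite{Jacod}. Consider continuous square-integrable vector martingales that start at zero and are adapted to $W$ and the initial state. Suppose that, in probability for each $t$, their covariations with $W$ tend to zero and their covariation matrices tend to a continuous process. Then they converge in law, uniformly on compact time intervals, to a process that is conditionally centered Gaussian with independent increments and that covariance.

We apply this theorem to $M=(Y-Y_0)/\sqrt{2D}$ and denote covariations by square brackets. Because $\ave\cD=D$ and $\int|w|\cD\,\rmd w/D\to0$, the measure $\cD\,\rmd w/D$ tends to $\sqrt{2\pi}\,\delta(w)\,\rmd w$. Continuity of the occupation density gives
\begin{equation}
[M,\bar M]_t=\frac2D\int_0^t\cD(w_u)\,\rmd u\to2\ell_t\ .
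\end{equation}
For $[M,M]_t=D^{-1}\int_0^t\rme^{2\rmi\theta}g'^2\rmd u$ and $[M,W]_t=D^{-1/2}\int_0^t\rme^{\rmi\theta}g'\rmd u$, Eqs.~(\ref{S}) and (\ref{narrow}) yield
\begin{equation}
\ave{|[M,M]_t|^2}\le\frac{2t\lambda\ave{|g'|^4}}{D^2}\le\frac{4t\lambda\sup|g'|^2}{D}\le ct\beta^{-1/3}\ ,\qquad
\ave{|[M,W]_t|}\le ct\beta^{-1/6}\ .
\end{equation}
Finally, $|Z_t-(Y_t-Y_0)|\le2\lambda=o(\sqrt D)$. Hence $Z_t/\sqrt{2D}$ converges to $\mathbf B(\ell_t)$ as a process.

Now let the particle have mass, with a velocity relaxation time $\tau_m$ that is fixed in units of $\tau$. Starting from rest, its active displacement is $\tau_m^{-1}\int_0^t\rme^{-(t-u)/\tau_m}Z_u\,\rmd u$, which is a continuous linear functional of the trajectory. After division by $\sqrt{2D}$, it therefore converges to a centered Gaussian mixture whose variance per component is
\begin{equation}
\int_0^t\left(1-\rme^{-(t-u)/\tau_m}\right)^2\rmd\ell_u\ .
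\end{equation}
Translational inertia thus delays the displacement but leaves the fraction of circling particles unchanged.

\section{Summary and discussion}

We have extended the theory of an ABP with rotational inertia from the MSD to the displacement distribution. Equation~(\ref{series}) gives every moment without truncation. Equation~(\ref{main}) gives the ISF with an error that is uniform in time and inertia and has the optimal power of $I$ at large inertia.

The physical picture at large inertia is simple. Most of the time, the particle circles around an almost stationary guiding center. It advances by a length of order $\Lambda$ when its angular velocity passes through a narrow window around zero. These events are rare and clustered in time, and the local time counts them. Their mean number is linear in $t$, so the MSD is diffusive, while their fluctuations keep the distribution non-Gaussian up to the time $I/\gamma$. Rotational inertia alone thus produces Brownian yet non-Gaussian diffusion, without any disorder in the environment.

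The results have some limitations. The approach to the limit law is slow, with corrections of order $I^{-1/6}$, so the exact moments should be preferred at moderate inertia. The bound in Eq.~(\ref{main}) is additive, and it does not resolve lengths below $\Lambda$ or the far tails of the distribution. Our derivation also relies on the Gaussian statistics of a single angle. Three-dimensional rotation, where the angular velocity has several components and does not return exactly to zero, remains to be studied.

\end{document}
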